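\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The discrete spectrum of the multiplicative Hilbert operator]{On the Discrete Spectrum of the Multiplicative Hilbert Operator on Weighted Spaces of Dirichlet Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\alpha>0$, let $T_\alpha$ be the weighted multiplicative Hilbert matrix
\[
\left(\frac{\Gamma(\alpha)\sqrt{d_\alpha(m)d_\alpha(n)}}{\sqrt{mn}\,(\log(mn))^\alpha}\right)_{m,n\ge2},
\]
and put $\Lambda_\alpha=\Gamma(\alpha/2)^2/\Gamma(\alpha)$. Ma, Lu and Zu showed that for $\alpha>1$ its spectrum consists of the absolutely continuous part $[0,\Lambda_\alpha]$ and a finite number $N(\alpha)$ of simple eigenvalues. We extend this description to all $\alpha>0$ and prove that
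\[
N(\alpha)=\frac{\alpha}{2\pi^2}\log^2\frac{4\alpha}{\pi e}+O(\alpha\log\log\alpha),\qquad\alpha\to\infty.
\]
For large $\alpha$, every eigenvalue of $T_\alpha/\Lambda_\alpha$ increases strictly with $\alpha$. Consequently, for each large $k$, the $k$-th eigenvalue appears at a single critical parameter $\alpha_k\sim2\pi^2k/\log^2k$. We also prove that $\|T_\alpha\|$ is strictly convex on $(0,\infty)$, which answers a question of Ma, Lu and Zu.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

By Rosenblum's diagonalization \cite{Ro}, the Hilbert matrix has simple, purely absolutely continuous spectrum $[0,\pi]$. The same is true of the multiplicative Hilbert matrix $((\sqrt{mn}\log(mn))^{-1})_{m,n\ge2}$, by \cite{BPSSV,PP}.

The latter matrix belongs to a natural family. For $\alpha>0$, write $\zeta(s)^\alpha=\sum d_\alpha(n)n^{-s}$, and let $\mathcal A^2_{\alpha,0}$ be the Hilbert space of Dirichlet series with orthonormal basis $(\sqrt{d_\alpha(n)}\,n^{-s})_{n\ge2}$. It is of Bergman type for $\alpha>1$, of Hardy type for $\alpha=1$, and of Dirichlet type for $\alpha<1$. In this basis the operator
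\[
(T_\alpha f)(s)=\int_{1/2}^\infty f(t)\bigl(\zeta(s+t)^\alpha-1\bigr)\Bigl(t-\frac12\Bigr)^{\alpha-1}\dd t
\]
has the matrix displayed in the abstract. With $\Lambda_\alpha=\Gamma(\alpha/2)^2/\Gamma(\alpha)$, Ma, Lu and Zu proved the following \cite[Theorem~1.1]{MLZ}.

\medskip
\noindent\textbf{Theorem A.}
Let $\alpha>1$. Then $T_\alpha$ is bounded and non-negative, with essential spectrum $[0,\Lambda_\alpha]$. On this closed interval the spectrum is purely absolutely continuous of multiplicity one. Above it there are finitely many eigenvalues, all simple. There is $\alpha_*\in(1,2)$ such that $\|T_\alpha\|/\Lambda_\alpha$ equals $1$ for $\alpha\le\alpha_*$ and increases strictly for $\alpha\ge\alpha_*$.
\medskip

Theorem~A does not say how many eigenvalues there are, or whether a second one ever occurs, and it follows only the largest one as $\alpha$ varies. For the norm itself, it is shown in \cite{MLZ} that $\|T_\alpha\|$ decreases on $(1,\alpha_*]$ and increases for large $\alpha$. Question~1 of that paper asks whether it changes direction exactly once.

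A related family was studied by Brevig, Perfekt and Pushnitski \cite{BPP}. For the matrices $((mn)^{\alpha-1/2}\max(m,n)^{-2\alpha})$ they proved that all normalized eigenvalues increase with $\alpha$ and that their number is unbounded. There the normalized quadratic form is itself increasing. The difficulty for $T_\alpha$ is that the dependence of $d_\alpha(n)$ on $\alpha$ is governed by the prime factorization of $n$.

\subsection{Main results}

Let $N(\alpha)$ be the number of eigenvalues of $T_\alpha$, and list them as $E_1(\alpha)>E_2(\alpha)>\cdots$.

\begin{theorem}\label{thm:main}
The operators $T_\alpha$, $\alpha>0$, have the following properties.
\begin{enumerate}
\item For $0<\alpha\le5/4$, the operator $T_\alpha$ is bounded and has purely absolutely continuous spectrum $[0,\Lambda_\alpha]$ of multiplicity one. Thus Theorem~A holds for all $\alpha>0$, and $\alpha_*\ge5/4$.
\item As $\alpha\to\infty$,
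\[
N(\alpha)=\frac{\alpha}{2\pi^2}\log^2\frac{4\alpha}{\pi e}+O(\alpha\log\log\alpha).
\]
\item There is a constant $A$ such that $N$ is non-decreasing on $[A,\infty)$ and
\[
\frac{E_k(\beta)}{\Lambda_\beta}>\frac{E_k(\alpha)}{\Lambda_\alpha},\qquad A\le\alpha<\beta,\quad 1\le k\le N(\alpha).
\]
For every sufficiently large $k$ there is a unique $\alpha_k$ such that, for all $\alpha>0$,
\[
N(\alpha)\ge k\quad\Longleftrightarrow\quad\alpha>\alpha_k.
\]
\item The function $\alpha\mapsto\|T_\alpha\|$ is strictly convex on $(0,\infty)$.
\end{enumerate}
\end{theorem}

We expect part~(3) to hold with $A=\alpha_*$. We have not proved this, and we do not compute $A$.

\begin{corollary}
We have $\alpha_k\sim2\pi^2k/\log^2k$ as $k\to\infty$. Moreover, there is a unique $\alpha_{\min}\ge\alpha_*$ such that $\|T_\alpha\|$ decreases strictly on $(0,\alpha_{\min}]$ and increases strictly on $[\alpha_{\min},\infty)$. In particular, \cite[Question~1]{MLZ} has an affirmative answer.
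\end{corollary}

\begin{proof}
The first assertion follows from part~(2), since $N(\alpha_k)<k\le N(\alpha_k+1)$. The norm is at least $\Lambda_\alpha$ and at least the first diagonal entry $\Gamma(\alpha+1)/(2(2\log2)^\alpha)$. Hence it tends to infinity at both ends of $(0,\infty)$. It is strictly convex and equals the decreasing function $\Lambda_\alpha$ on $(0,\alpha_*]$, which gives the second assertion.
\end{proof}

\subsection{Proof strategy for Theorem~\ref{thm:main}}

For $\alpha<1$ we differentiate the eigenvalue equation, as was done for $\alpha=1$ in \cite{BPSSV,PP}. The weight produces an additional term, which Hardy's inequality controls. The bound $\alpha_*\ge5/4$ is an explicit form of the Schur test in \cite{MLZ}.

For parts~(2) and~(3), we regard $T_\alpha/\Lambda_\alpha$ as the embedding of a Bergman space of the half-plane into $L^2$ of a measure carried by the points $\log n$. We bound $N(\alpha)$ from above by prescribing zeros and applying the maximum principle, and from below by interpolation. This is the classical approach to widths of classes of analytic functions; see \cite{Wi}. The points $\log n$ are dense enough to act as a continuum only beyond about $\log\alpha$. A substitution $z=\lambda_0\cosh u$ with $\lambda_0\sim\log\alpha$ accounts for this edge precisely enough to give the constant $4/(\pi e)$.

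For part~(3) we differentiate the measure with respect to $\alpha$. The derivative is negative at every large prime. However, it is tested only against analytic functions, so it may be replaced by a smoothed density. The saddle point method shows that this density is positive.

For part~(4) we test $T_\alpha$ on dilations of an eigenfunction and reduce convexity to an inequality in one variable.

\subsection{Organization of the paper}

Section~2 contains the two models of $T_\alpha$ and the arithmetic estimates. Parts~(1)--(4) are proved in Sections~3--6, in this order. Section~6 ends with two questions.

\section{Preliminaries}

Throughout,
\[
a=\frac\alpha2,\qquad\rho=a-\frac12,\qquad L(t)=\log\zeta(1+t),\qquad Z(t)=t\zeta(1+t),
\]
$\psi=\Gamma'/\Gamma$, and $\gamma$ is Euler's constant. In Sections~2.2, 2.3, 4 and~5, implied constants are independent of $\alpha$.

\subsection{The integral operator and the zeta function}

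Let $K_\alpha$ and $C_\rho$ be the operators on $L^2(\R_+)$ with kernels
\[
(xy)^\rho\phi_\alpha(x+y)\quad\text{and}\quad(xy)^\rho(x+y)^{-\alpha},\qquad\phi_\alpha(t)=\zeta(1+t)^\alpha-1.
\]
We have $\|C_\rho\|=\Lambda_\alpha$ and $\phi_\alpha(t)\lesssim t^{-\alpha}$, so $K_\alpha$ is bounded for every $\alpha>0$. The injective map $(\mathcal Nf)(x)=x^\rho f(1/2+x)$ satisfies $\mathcal N\mathcal N^*=K_\alpha$ and $\mathcal N^*\mathcal N=T_\alpha$. Thus, as in \cite[Theorem~3.1]{MLZ}, $T_\alpha$ is bounded, non-negative, injective, and unitarily equivalent to $K_\alpha|_{(\ker K_\alpha)^\perp}$.

\begin{lemma}\label{lem:Z}
The function $Z$ is convex on $[0,\infty)$, and
\[
Z(0)=1,\qquad\gamma\le Z'(t)\le1,\qquad Z(t)\le t+(2/3)^t.
\]
\end{lemma}

\begin{proof}
Euler's integral for $\zeta$ gives $Z(t)=\mathbb E\,p(X)$, where $p(x)=x/(1-e^{-x})$ and $X$ has the gamma distribution of shape $t$. Let $Y,Y'$ be gamma variables of shape $\delta$, with all three variables independent. Since $p$ is convex,
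\[
Z(t+2\delta)-2Z(t+\delta)+Z(t)=\mathbb E\bigl[p(X+Y+Y')-p(X+Y)-p(X+Y')+p(X)\bigr]\ge0.
\]
The last inequality of the lemma follows by summing $n^{-1-t}\le\int_{n-1/2}^{n+1/2}x^{-1-t}\dd x$ over $n\ge2$. Together with convexity and $Z'(0)=\gamma$, it gives the bounds for $Z'$.
\end{proof}

\subsection{A space of analytic functions}

In the rest of this section $\alpha\ge1$. Put
\[
h_\alpha(\xi)=\frac{|\Gamma(a+i\xi)|^2}{\Gamma(a)^2}=\prod_{k\ge0}\Bigl(1+\frac{\xi^2}{(a+k)^2}\Bigr)^{-1}.
\]
Then
\begin{equation}\label{eq:kernel}
\frac1{2\pi}\int_\R h_\alpha(\xi)e^{i\xi t}\dd\xi=\Lambda_\alpha^{-1}\Bigl(2\cosh\frac t2\Bigr)^{-\alpha},\qquad|\Im t|<\pi.
\end{equation}
Let $W_\alpha$ be the space of functions $w$ on $\R$ for which the first of the quantities
\[
\|w\|_\alpha^2=\frac1{2\pi}\int_\R\frac{|\widehat w|^2}{h_\alpha}\dd\xi,\qquad
D(w)=\frac1{2\pi}\int_\R\frac{\xi^2}{1+\xi^2}\,\frac{|\widehat w|^2}{h_\alpha}\dd\xi
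\]
is finite, and set
\[
\mu_\alpha=\sum_{n\ge2}\frac{\Gamma(\alpha)d_\alpha(n)}{n(\log n)^\alpha}\,\delta_{\log\log n}.
\]
The reproducing kernel of $W_\alpha$ is \eqref{eq:kernel}, evaluated at the difference of the variables. Hence the restriction map $I:W_\alpha\to L^2(\mu_\alpha)$ satisfies $II^*\simeq T_\alpha/\Lambda_\alpha$. By the min--max principle, for $E\ge1$ the number of eigenvalues of $T_\alpha$ above $E\Lambda_\alpha$ is the largest dimension of a subspace on which
\begin{equation}\label{eq:form}
q_{\alpha,E}(w)=\int|w|^2\dd\mu_\alpha-E\|w\|_\alpha^2
\end{equation}
is positive definite.

The product formula gives $1/h_\alpha\ge1+\xi^2/a$ and $\partial_\alpha\log h_\alpha\ge\xi^2/(a(a^2+\xi^2))$. Therefore
\begin{equation}\label{eq:gain}
\|w\|_\alpha^2\ge\|w\|_{L^2}^2+\alpha^{-1}D(w),\qquad-\partial_\alpha\|w\|_\alpha^2\ge\alpha^{-3}D(w),
\end{equation}
where the second inequality will be used only for $\widehat w\in C_c^\infty(\R)$.

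Each $w\in W_\alpha$ is analytic in $|\Im t|<\pi/2$, so $G(z)=z^{-a}w(\log z)$ is analytic in $\Re z>0$. We have
\begin{equation}\label{eq:G}
\int|w|^2\dd\mu_\alpha=\Gamma(\alpha)\sum_{n\ge2}\frac{d_\alpha(n)}n|G(\log n)|^2.
\end{equation}
For $\alpha>1$, the integral $\int_{-\pi/2}^{\pi/2}e^{2\xi\theta}\cos^{\alpha-2}\theta\dd\theta$ is a constant multiple of $1/h_\alpha(\xi)$. The Paley--Wiener theorem then identifies $W_\alpha$ with the space of all analytic $G$ for which
\begin{equation}\label{eq:area}
\|w\|_\alpha^2=c_\alpha\int_{\Re z>0}|G(z)|^2(\Re z)^{\alpha-2}\dd A(z)<\infty.
\end{equation}
Here $c_\alpha=(\int_{-\pi/2}^{\pi/2}\cos^{\alpha-2}\theta\dd\theta)^{-1}\lesssim\sqrt\alpha$.

\begin{lemma}\label{lem:growth}
For $w\in W_\alpha$, $t,t_0\in\R$ and $|\theta|<\pi/2$,
\[
|w(t+i\theta)-w(t_0)|^2\lesssim\alpha(1+|t-t_0|)(\cos\theta)^{-\alpha}D(w),\qquad|w'(t)|^2\lesssim\alpha^2D(w).
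\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality it suffices to estimate
\[
\int|e^{i\xi(t+i\theta)}-e^{i\xi t_0}|^2(1+\xi^{-2})h_\alpha\dd\xi\quad\text{and}\quad\int(1+\xi^2)h_\alpha\dd\xi.
\]
In the first integral, $|\xi|\le1$ contributes $O(1+|t-t_0|)$. By \eqref{eq:kernel} and Stirling's formula, $\int\cosh(2\xi\theta)h_\alpha\dd\xi\lesssim\sqrt\alpha(\cos\theta)^{-\alpha}$. This bounds the rest of the first integral. With $\theta=\alpha^{-1/2}$ it also bounds the second.
\end{proof}

\subsection{Sums of divisor weights}

Define $S_\alpha$ and $\varrho=\varrho_\alpha(t)$ by
\[
S_\alpha(\lambda)=\sum_{n\le e^\lambda}\frac{d_\alpha(n)}n=\frac{\lambda^\alpha(1+\varrho)}{\Gamma(\alpha+1)},\qquad\lambda=e^t.
\]
Then
\begin{equation}\label{eq:mu}
\dd\mu_\alpha=(1+\varrho)\dd t+\alpha^{-1}\dd\varrho.
\end{equation}
We have $S_\alpha(\lambda)\le e^{x\lambda}(1+1/x)^\alpha$ for every $x>0$. Taking $x=\sqrt{\alpha/\lambda}$ for $\lambda\le\alpha$ and $x=\alpha/\lambda$ otherwise, we get
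\begin{equation}\label{eq:Rankin}
S_\alpha(\lambda)\le\Bigl(1+\frac{e\lambda}\alpha\Bigr)^\alpha\exp\Bigl(2\alpha\min\bigl\{\sqrt{\lambda/\alpha},\,\alpha/\lambda\bigr\}\Bigr).
\end{equation}

\begin{lemma}\label{lem:tail}
There is an absolute constant $C_0$ such that $|\varrho|\lesssim\alpha^2/\lambda$ for $\lambda\ge C_0\alpha^2$. If also $\alpha\ge2$, then $|\partial_\alpha\varrho|\lesssim\alpha^2\lambda^{-1/3}$.
\end{lemma}

\begin{proof}
We follow Wirsing's argument (see \cite[Theorem~1.1]{IK}), keeping track of $\alpha$. Put $B(\lambda)=\int_0^\lambda S_\alpha$. The function $d_\alpha\log$ is $\alpha$ times the Dirichlet convolution of $d_\alpha$ with the von Mangoldt function. Mertens' first theorem therefore gives
\[
\lambda S_\alpha-B=\alpha B+O(\alpha S_\alpha).
\]
Thus $B'/B=(\alpha+1)/\lambda+O(\alpha^2/\lambda^2)$ for $\lambda\ge C_0\alpha^2$. Integration yields $S_\alpha(\lambda)=c(\alpha)\lambda^\alpha(1+O(\alpha^2/\lambda))$. Since $x\int_0^\infty S_\alpha e^{-x\lambda}\dd\lambda=\zeta(1+x)^\alpha\sim x^{-\alpha}$ as $x\to0$, we have $c(\alpha)=1/\Gamma(\alpha+1)$.

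As a polynomial in $\alpha$ with non-negative coefficients, $S_\alpha(\lambda)$ is convex in $\alpha$. Its derivative lies between the left and right difference quotients of step $\lambda^{-1/2}$. Applying the first estimate to these quotients, with $C_0$ enlarged, gives $|\partial_\alpha\varrho|\lesssim\lambda^{-1/2}(\alpha^2+\log^2\lambda)$.
\end{proof}

Suppose that $e^{t_1}\ge C_0\alpha^2$ and $w(t_1)=0$. Integrating by parts in \eqref{eq:mu} and using the last two lemmas, we obtain
\begin{equation}\label{eq:tail}
\int_{(t_1,\infty)}|w|^2\dd\mu_\alpha\le\|w\|_{L^2}^2+O(\alpha^3e^{-t_1})D(w).
\end{equation}

\section{Absence of eigenvalues for small parameters}

Put $r(t)=\phi_\alpha(t)-t^{-\alpha}$ and $R_\alpha=K_\alpha-C_\rho$.

\begin{lemma}\label{lem:noeig}
For $0<\alpha\le1$, the operator $K_\alpha$ has no positive eigenvalue.
\end{lemma}

\begin{proof}
Since $\phi_\alpha(t)\le(1+1/t)^\alpha-1\le t^{-\alpha}$, we have $\|K_\alpha\|\le\Lambda_\alpha$. Suppose that $K_\alpha f=Ef$, where $0<E\le\Lambda_\alpha$ and $f\ne0$ is real. The equation shows that $f$ is smooth and decays exponentially at infinity. We first prove that $f/x$ and $f'$ belong to $L^2$.

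Put $P=\frac{\dd}{\dd x}-\frac\rho x$ and $v=xPR_\alpha f$. The kernel of $PR_\alpha$ is $(xy)^\rho r'(x+y)$, and $|r'(t)|\lesssim t^{-\alpha}(1+t)^{-1}$. Hence $v/x\in L^2$, and $v(x)=O(x^{-1/2-a})$ at infinity. It follows that $V(z)=\int_0^\infty v(x)x^{-1/2-z}\dd x$ is analytic in $-a<\Re z<1$, with uniformly bounded $L^2$ norms on the vertical lines $0\le\Re z<1$. If $F$ is the same transform of $f$, then on $\Re z=0$
\begin{equation}\label{eq:Mellin}
V(z)=(z-a)(E-\mathfrak m(z))F(z),\qquad\mathfrak m(z)=\frac{\Gamma(a+z)\Gamma(a-z)}{\Gamma(\alpha)}.
\end{equation}

The equation $\mathfrak m(z)=E$ reads
\[
\prod_{k\ge0}\Bigl(1-\frac{z^2}{(a+k)^2}\Bigr)=\frac{\Lambda_\alpha}E\ge1.
\]
It has no solution $z=\sigma+i\tau$ with $0<\sigma\le1$. Indeed, for $\tau=0$ the product is less than $1$. For $\tau>0$, let $\vartheta(c)=\arg(c+i\tau)\in(0,\pi)$, which decreases in $c$. The argument of the product is $-\Sigma$, where
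\[
0<\Sigma=\sum_{k\ge0}\bigl(\vartheta(a+k-\sigma)-\vartheta(a+k+\sigma)\bigr)\le\vartheta(a-1)+\vartheta(a)<2\pi.
\]
The case $\tau<0$ follows by conjugation.

The coefficient of $F$ in \eqref{eq:Mellin} is thus analytic in $0\le\Re z\le1$, comparable to $|z|$ at infinity, and vanishes only on $\Re z=0$. Its zeros there are cancelled by zeros of $V$, because $F$ is square integrable on that line. So $F$ extends analytically to $0\le\Re z<1$, and $(1+|z|)F$ has uniformly bounded $L^2$ norms on vertical lines. By the Paley--Wiener theorem, $f/x$ and $f'$ lie in $L^2$. In particular $f(x)=O(x^{1/2})$ at zero.

The operator $P$ acts in the same way on the two variables of $(xy)^\rho\phi_\alpha(x+y)$. Apply it to the eigenvalue equation and integrate by parts. There is no boundary term since $\rho>-1/2$, and we get
\[
E\,(f'-\rho f/x)=-K_\alpha(f'+\rho f/x).
\]
Pairing with $f'+\rho f/x$ and using $K_\alpha\ge0$ gives $\|f'\|_2^2\le\rho^2\|f/x\|_2^2$. As $\rho^2<1/4$, this contradicts Hardy's inequality.
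\end{proof}

\begin{lemma}\label{lem:Schur}
We have $\|K_{5/4}\|\le\Lambda_{5/4}$.
\end{lemma}

\begin{proof}
Let $\alpha=5/4$. Since $C_\rho$ maps $x^{-1/2}$ to $\Lambda_\alpha x^{-1/2}$, Schur's test reduces the claim to
\begin{equation}\label{eq:Schur}
\int_x^\infty(t-x)^{-3/8}r(t)\dd t\le0,\qquad x>0.
\end{equation}
We use $(u+v)^{5/4}-u^{5/4}\le\frac54v(u+v/2)^{1/4}$. By Lemma~\ref{lem:Z}, $\zeta(1+t)\le1/t+0.645$ for $t\le1$, and $\zeta(1+t)\le1+(2/3)^t/t$. Hence
\[
r(t)\le0.87\,t^{-1/4}-1\quad(t\le1),\qquad r(t)\le1.35\,\frac{(2/3)^t}t-t^{-5/4}<0\quad(t\ge1).
\]
This settles $x\ge1$. For $x<1$, the interval $(x,1)$ contributes at most
\[
\int_0^\infty y^{-3/8}(0.87\,y^{-1/4}-1)_+\dd y=\tfrac{16}{15}(0.87)^{5/2}<0.76.
\]
Next, $t^{-3/8}\le\frac58+\frac3{8t}$ and $\int_1^\infty(2/3)^t\dd t/t<0.7$. One integration by parts gives
\[
\int_1^\infty t^{-11/8}(2/3)^t\dd t<\tfrac14+0.7\bigl(\tfrac58-\tfrac38\log\tfrac32\bigr)<0.59.
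\]
So $(1,\infty)$ contributes at most $\int_1^\infty t^{-3/8}r\dd t<1.35\cdot0.59-1.6<-0.8$, and \eqref{eq:Schur} follows.
\end{proof}

\begin{proof}[Proof of part~(1) of Theorem~\ref{thm:main}]
We use the following case of \cite[Theorem~1.3]{FP} and \cite[Theorem~3.3]{MLZ}. Let $\alpha>0$, and let $Q\in C^2(0,\infty)$ be real. Suppose that, for some $\epsilon>0$ and $j=0,1,2$, we have $(Q-1)^{(j)}=O(t^{\epsilon-j})$ at zero and $Q^{(j)}=O(t^{-\epsilon-j})$ at infinity. Then the operator with kernel $(xy)^\rho(x+y)^{-\alpha}Q(x+y)$ has absolutely continuous spectrum $[0,\Lambda_\alpha]$ of multiplicity one, and no singular continuous spectrum.

For $\alpha\le1$, this applies to $Q(t)=Z(t)^\alpha-t^\alpha$ with $\epsilon=\alpha$. Lemma~\ref{lem:noeig} and the injectivity of $T_\alpha$ exclude eigenvalues. For $1<\alpha\le5/4$, the assertion follows from Lemma~\ref{lem:Schur} and Theorem~A.
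\end{proof}

\section{The number of eigenvalues}

In this section $\alpha$ is large. Put
\[
\ell=\log\alpha,\qquad R=\frac\alpha e,\qquad M=\log\frac{2R}{\lambda_0},
\]
where $\lambda_0=\ell$ for the upper bound and $\lambda_0=\ell+2\log\ell$ for the lower bound.

\subsection{Construction of the phase functions}

Write $z=\lambda_0\cosh u$, where $u=p+i\theta$ and $|\theta|<\pi/2$. Analytic functions in $\Re z>0$ correspond to even analytic functions of $u$. Estimates are stated for $p\ge0$ and are uniform in $\theta$. Put
\[
s=(M-p)_+,\qquad y=\log\frac{z+R}{z+\lambda_0},\qquad Y=\log\frac{|z+R|}{\lambda_0\cosh p}.
\]
Then $\Re y>0$, $|\Im y|<\pi/2$, and
\begin{equation}\label{eq:Y}
\log\frac{\Re z}{|z+R|}=\log\cos\theta-Y.
\end{equation}
Since $z+\lambda_0=\frac12\lambda_0e^u(1+e^{-u})^2$ has modulus $\lambda_0(\cosh p+\cos\theta)$, we have $Y=\Re y+O(e^{-p})$ and
\begin{equation}\label{eq:y}
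\begin{aligned}
&y=s-i\theta+O(e^{-p}+e^{-s}),\quad|y|\asymp1+s&&(p\le M),\\
&|y|\asymp e^{M-p}&&(p\ge M).
\end{aligned}
\end{equation}

For $\kappa\in\{1/16,1/8\}$, let $e_\kappa=(y+y^{-\kappa})^{-1}$. We have $\Re y^{-\kappa}\asymp|y|^{-\kappa}$ and $\Re y\ge(|y|-\pi/2)_+$, so
\[
\Re e_\kappa\asymp|e_\kappa|\asymp\frac{e^{-\kappa(p-M)_+}}{1+s}.
\]
Also $|\arg\cosh(u/2)|\le\pi/4$. Thus $\omega=e_{1/16}+1/\cosh(u/2)$ satisfies
\[
\Re\omega\asymp|\omega|\asymp\varepsilon(p):=e^{-p/2}+\frac{e^{-(p-M)_+/16}}{1+s}.
\]

For $\eta\ge0$, put
\[
g(\eta)=\max_{0\le\theta<\pi/2}(2\eta\theta+\log\cos\theta)=2\eta\arctan2\eta-\tfrac12\log(1+4\eta^2).
\]
The maximum is attained at $\theta=\arctan2\eta$. The function $g$ is convex and increasing, $g(\eta)\gtrsim\min\{\eta,\eta^2\}$, and $g(\eta)=\pi\eta-\log(2e\eta)+O(\eta^{-2})$ at infinity. An approximate inverse is given by
\[
\Psi(y)=\frac1\pi\Bigl[y+\log\Bigl(1+\frac{2e}\pi\bigl(y+\log(1+y)\bigr)\Bigr)\Bigr].
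\]
Indeed, $g(\Psi(s))=s+O(1/(1+s))$, so
\begin{equation}\label{eq:inverse}
g(\Psi(s))=Y+O(\varepsilon),\qquad p\le M.
\end{equation}
Since $\pi\Psi'(y)=1+O(1/(1+|y|))$ in $\Re y\ge0$, estimate \eqref{eq:y} gives $\Re\Psi(y)=\Psi(s)+O(\varepsilon)$ for all $p\ge0$.

For a large constant $C$, define
\[
\eta_\pm=\Psi(y)\pm C\omega,\qquad P_\pm(u)=\int_0^u\eta_\pm.
\]
The functions $P_\pm$ are odd and real on $\R$, and $\Im P_\pm(u)=\int_0^\theta\Re\eta_\pm(p+i\theta')\dd\theta'$. With absolute constants $c_1,c_2>0$,
\begin{equation}\label{eq:eta}
c_1C\varepsilon\le\pm\bigl(\Re\eta_\pm-\Psi(s)\bigr)\le c_2C\varepsilon.
\end{equation}
We have $\int_0^\infty\varepsilon\dd p=O(\log M)$ and
\[
\pi\Psi(s)=s+\log\frac{2es}\pi+\frac{\log s}s+O\Bigl(\frac1s\Bigr),\qquad s\ge1.
\]
Hence $\pi P_\pm(\infty)=\frac12(M+\log(2M/\pi))^2+O(\log M)$. Moreover,
\[
M+\log\frac{2M}\pi=\log\frac{4\alpha}{\pi e}+\log\frac M{\lambda_0}=\log\frac{4\alpha}{\pi e}+O\Bigl(\frac{\log\ell}\ell\Bigr).
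\]
For both choices of $\lambda_0$, therefore,
\begin{equation}\label{eq:phase}
\frac\alpha\pi P_\pm(\infty)=\frac\alpha{2\pi^2}\log^2\frac{4\alpha}{\pi e}+O(\alpha\log\ell).
\end{equation}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
For a suitable $C=O(1)$, we have $N(\alpha)\le\alpha P_+(\infty)/\pi+\alpha+2$.
\end{lemma}

\begin{proof}
Put
\[
\Phi(z)=(z+R)^{-a}\exp(-B_1\alpha e_{1/8})\cos(\alpha P_+(u)).
\]
The absolute constant $B_1$ is fixed at the end of the proof, and $C$ is large in terms of $B_1$. Increasing $C$ by at most $1$, we may assume that $\cos(\alpha P_+(\infty))\ne0$. Since $\Re\eta_+>0$, the zeros of $\Phi$ are simple and lie in $(\lambda_0,\infty)$. There are at most $\alpha P_+(\infty)/\pi+1$ of them.

Let $t_1=5\ell$. Consider those $w\in W_\alpha$ for which $w(t_1)=0$ and $G$ vanishes at the zeros of $\Phi$ and at $\log n$ for $2\le n\le\alpha$. It suffices to show that $q_{\alpha,1}(w)\le0$ for such $w$.

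Put $\eta_*(p)=\Psi(s)+c_1C\varepsilon(p)$ and $\theta(p)=\arctan2\eta_*(p)$. Let $\Omega$ be the domain in the $z$-plane given by $|\theta|<\theta(|p|)$. On $\partial\Omega$ we have
\begin{equation}\label{eq:boundary}
2|\Im P_+|+\log\cos\theta-Y\ge g(\eta_*)-Y\ge2B_1|e_{1/8}|.
\end{equation}
The first inequality follows from \eqref{eq:eta}. For the second, if $p\le M$ then $\eta_*\gtrsim1$, so $g(\eta_*)-g(\Psi(s))\gtrsim C\varepsilon$, and \eqref{eq:inverse} applies. If $p\ge M$ then $g(\eta_*)\gtrsim C\varepsilon^2$, whereas $|Y|+|e_{1/8}|\lesssim\varepsilon^2$.

On $\partial\Omega$ we also have $|\Im P_+|\ge\eta_*\theta(p)\gtrsim|1+z/R|^{-1}$. Using $|\cos\tau|\ge\sinh|\Im\tau|$, \eqref{eq:Y} and \eqref{eq:boundary}, we obtain
\[
|\Phi(z)|^2(\Re z)^\alpha\gtrsim|1+z/R|^{-2},\qquad z\in\partial\Omega.
\]
In $\overline\Omega$ we have $|z|\gtrsim\lambda_0/M\gtrsim1$. Lemma~\ref{lem:growth}, with $t_0=t_1$, gives there
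\[
|G(z)|^2(\Re z)^\alpha\lesssim\alpha^2|1+z/R|\,D(w).
\]
The function $G/((1+z/R)^2\Phi)$ is analytic in $\Omega$, and it tends to zero at infinity because $\cos(\alpha P_+(\infty))\neq0$. By the maximum principle, its squared modulus is $O(\alpha^2D(w))$ throughout $\Omega$. Since $\Gamma(\alpha)\lesssim R^\alpha$, it follows that
\[
\Gamma(\alpha)|G(\lambda)|^2\lesssim\alpha^{18}(1+\lambda/R)^{-\alpha}\exp(-2B_1\alpha e_{1/8})D(w),\qquad\lambda_0\le\lambda\le\alpha^5.
\]
In this range $e_{1/8}\gtrsim\min\{\sqrt{\lambda/\alpha},\alpha/\lambda\}$ and $e_{1/8}\gtrsim\alpha^{-1/2}$, with absolute constants. Split the range into intervals of length one, and apply \eqref{eq:G} and \eqref{eq:Rankin} on each. If $B_1$ is large enough, then
\[
\int_{(-\infty,t_1]}|w|^2\dd\mu_\alpha\lesssim\alpha^{23}e^{-\sqrt\alpha}D(w).
\]
With \eqref{eq:tail} and \eqref{eq:gain}, this gives
\[
\int|w|^2\dd\mu_\alpha\le\|w\|_{L^2}^2+O(\alpha^{-2})D(w)\le\|w\|_\alpha^2.\qedhere
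\]
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
For a suitable absolute constant $C$, we have $N(\alpha)\ge\alpha P_-(\infty)/\pi-O(\alpha)$.
\end{lemma}

\begin{proof}
We first choose $C$ and $B_2\ge1$ so that, in the whole half-plane,
\begin{equation}\label{eq:interior}
2|\Im P_-|+\log\cos\theta-Y+2\Re e_{1/16}\le(2B_2-2)\log|1+z/R|.
\end{equation}
By \eqref{eq:eta} there is $s_0=s_0(C)$ such that $1\le\Re\eta_-\le\Psi(s)-c_1C\varepsilon$ for $p\le M-s_0$. For these $p$, the left side is at most
\[
g(\Psi(s)-c_1C\varepsilon)-g(\Psi(s))+O(\varepsilon)
\]
by \eqref{eq:inverse}, and this is negative if $C$ is large. For $p\ge M-s_0$, the left side is bounded above and $\log|1+z/R|\gtrsim1$. So \eqref{eq:interior} holds for large $B_2$.

Put $\beta=\alpha-2$ and
\[
\Phi(z)=(z+R)^{-\beta/2}(1+z/R)^{-B_2\beta}\exp(\beta e_{1/16}).
\]
For $\lambda=\lambda_0\cosh p$ with $p\le M$, we have $\lambda/R\lesssim e^{-s}$ and $e_{1/16}\asymp1/(1+s)$. Hence there are constants $s_1\ge s_0$ and $c>0$ such that
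\begin{equation}\label{eq:envelope}
\Gamma(\alpha)|\Phi(\lambda)|^2\ge e^{c\alpha/\ell},\qquad0\le p\le M-s_1.
\end{equation}

Let $\delta=1/(8\pi)$. Let $\mathcal J$ be the set of integers $j$ for which $I_j=[\pi j,\pi j+\delta]$ lies in the image of $[1/\ell,M-s_1]$ under the increasing function $\beta P_-$. Then $|\mathcal J|=\alpha P_-(\infty)/\pi+O(\alpha)$. For $\mathbf c=(c_j)_{j\in\mathcal J}$, put
\[
F(\tau)=\sum_{j\in\mathcal J}c_j\Bigl(\frac{\sin(\tau-\pi j)}{\tau-\pi j}+\frac{\sin(\tau+\pi j)}{\tau+\pi j}\Bigr),\qquad G(z)=\Phi(z)F(\beta P_-(u)).
\]
As $F$ is even, $G$ is analytic in $\Re z>0$. We have $|F(\tau)|\lesssim\|\mathbf c\|e^{|\Im\tau|}$. Thus \eqref{eq:Y} and \eqref{eq:interior} give $|G|^2(\Re z)^\beta\lesssim\|\mathbf c\|^2|1+z/R|^{-2\beta}$. By \eqref{eq:area}, the corresponding function $w$ satisfies
\begin{equation}\label{eq:small}
\|w\|_\alpha^2\lesssim\alpha^3\|\mathbf c\|^2.
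\end{equation}

For any points $\tau_j\in I_j$, Bernstein's inequality gives
\[
\sum_j|F(\tau_j)-c_j|^2\le\delta\|F'\|_2^2\le\delta\|F\|_2^2=\tfrac14\|\mathbf c\|^2.
\]
Hence $\sum_j\min_{I_j}|F|^2\ge\|\mathbf c\|^2/4$. For $p\ge1/\ell$, the derivative of $\beta P_-$ with respect to $\lambda$ is $\beta\eta_-/(\lambda_0\sinh p)\lesssim\alpha\ell$. So $I_j$ corresponds to a subinterval of $[\lambda_0,\infty)$ of length $\gtrsim1/(\alpha\ell)$. Since $e^{-\lambda_0}=1/(\alpha\ell^2)$, the sum of $1/n$ over the points $\log n$ in this subinterval is $\gtrsim1/(\alpha\ell)$. Now $d_\alpha(n)\ge1$, so \eqref{eq:G} and \eqref{eq:envelope} yield
\[
\int|w|^2\dd\mu_\alpha\gtrsim\frac{e^{c\alpha/\ell}}{\alpha\ell}\|\mathbf c\|^2.
\]
Comparison with \eqref{eq:small} shows that $q_{\alpha,1}$ is positive definite on a space of dimension $|\mathcal J|$.
\end{proof}

\begin{proof}[Proof of part~(2) of Theorem~\ref{thm:main}]
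Combine Lemmas~\ref{lem:upper} and~\ref{lem:lower} with \eqref{eq:phase}.
\end{proof}

\section{Monotonicity of the eigenvalues and the critical parameters}

In this section $\alpha$ is large, $\lambda=e^t$, and $\dot\mu=\partial_\alpha\mu_\alpha$. The argument leading to \eqref{eq:Rankin}, applied to $d_\alpha$ and to $\partial_\alpha d_\alpha\ge0$ with $x=\alpha/\lambda$, gives
\begin{equation}\label{eq:crude}
|\dot\mu|([t,t+1])\le(1+|t|)(C+C\alpha/\lambda)^\alpha.
\end{equation}
Let $\widehat w\in C_c^\infty(\R)$. By \eqref{eq:crude}, the form \eqref{eq:form} may be differentiated in $\alpha$ term by term. Put $t_2=\log\log2$ and $\mathcal D=D(w)+|w(t_2)|^2$. We shall use Lemma~\ref{lem:growth} with $t_0=t_2$.

\subsection{Local positivity of the derivative}

For a constant $B\ge3$, let $\chi$ be the probability density on $\R$ proportional to $\exp(-B\alpha(e^t-1-t))$. Its maximum is $O(\sqrt{B\alpha})$.

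\begin{lemma}\label{lem:local}
If $B$ is a sufficiently large constant and $\alpha$ is large in terms of $B$, then
\[
J(\sigma):=\int\chi(t-\sigma)|w(t)|^2\dd\dot\mu(t)\ge-e^{-\alpha}\mathcal D,\qquad\log\frac\alpha2\le\sigma\le30\log\alpha.
\]
\end{lemma}

\begin{proof}
We use three constants, chosen in this order: a small $\delta\in(0,1/2)$, then $B$, and then a large $\tau_0$ with $2^{i\tau_0}=-1$.

For $\lambda\ge\alpha/4$, put $\epsilon=\alpha/\lambda$ and define $x=x(\lambda)$ by $-\alpha L'(x)=\lambda$. Then $x/\epsilon=1-xZ'(x)/Z(x)$ is a smooth positive function of $\epsilon\in[0,4]$, and it is at most $1$. Write $\lambda_c=e^\sigma$ and $x_c=x(\lambda_c)$.

\smallskip
\noindent\emph{Step 1: removal of the high frequencies.}
The function
\[
U(\lambda)=\Gamma(\alpha)\lambda^{-\alpha}\chi(\log\lambda-\sigma)\,w(\log\lambda)\,\overline{w(\log\bar\lambda)}
\]
is analytic in $\Re\lambda>0$ and non-negative on $\R_+$, where it vanishes to high order at zero. Laplace inversion gives
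\[
J(\sigma)=\frac1{2\pi i}\int_{\Re s=x_c}\zeta(1+s)^\alpha\int_0^\infty U(\lambda)e^{s\lambda}\bigl(L(s)+\psi(\alpha)-\log\lambda\bigr)\dd\lambda\dd s.
\]
For $s=x_c+i\tau$, rotate the inner integral to the ray $\lambda=re^{\pm i\pi/4}$, with the sign of $\tau$. Since $x_c\le\alpha/\lambda_c$, Lemma~\ref{lem:growth} gives on this ray
\[
|U(\lambda)e^{s\lambda}|\le C_B^\alpha\Bigl(\frac\alpha{\lambda_c}\Bigr)^\alpha\Bigl(\frac r{\lambda_c}\Bigr)^{(B-1)\alpha}e^{-r|\tau|/\sqrt2}(1+|\log r|)\,\mathcal D.
\]
Also $|\zeta(1+s)^\alpha|\le(C\lambda_c/\alpha)^\alpha$, $|L(s)|\lesssim\log\alpha$, and $\lambda_c\ge\alpha/2$. Thus, for $|\tau|\ge1$, the outer integrand is at most $C_B^\alpha|\tau|^{-(B-1)\alpha}\mathcal D$, with a new constant $C_B$. If $\tau_0$ is large, we obtain
\begin{equation}\label{eq:UV}
J(\sigma)=\int_0^\infty U(\lambda)V(\lambda)\dd\lambda+O(e^{-2\alpha}\mathcal D),
\end{equation}
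where $V$ is the real function
\[
V(\lambda)=\frac1{2\pi i}\int_{x_c-i\tau_0}^{x_c+i\tau_0}e^{s\lambda}\zeta(1+s)^\alpha\bigl(L(s)+\psi(\alpha)-\log\lambda\bigr)\dd s.
\]
With $r=\lambda/\lambda_c$, the same bounds give
\[
|UV|\lesssim\alpha^{O(1)}(1+|\log r|)^2\exp\bigl(C\alpha-(B-1)\alpha(r-1-\log r)\bigr)\mathcal D,
\]
where $C$ is absolute. For large $B$, the range $|r-1|>\delta$ therefore contributes $O(e^{-2\alpha}\mathcal D)$ to \eqref{eq:UV}. It remains to show that $V(\lambda)>0$ when $|r-1|\le\delta$. In that range $\alpha^{-30}\le\epsilon\le4$.

\smallskip
\noindent\emph{Step 2: reduction to the saddle point.}
Move the segment to $\Re s=x(\lambda)$, adding two horizontal sides. We have $|x-x_c|\lesssim\delta\epsilon$, and $L''\asymp\epsilon^{-2}$ between $x$ and $x_c$. For $x'$ in that interval it follows that
\[
x'\lambda+\alpha L(x')\le x\lambda+\alpha L(x)+O(\alpha\delta^2).
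\]
The Euler factor at $2$ shows that $|\zeta(1+x'\pm i\tau_0)|\le(1-c)\zeta(1+x')$, where $c>0$ is absolute. So for a small absolute $\delta$, the integrand on the horizontal sides is exponentially small in $\alpha$, relative to $e^{x\lambda}\zeta(1+x)^\alpha$.

The same holds on the part $v_0x\le|\tau|\le\tau_0$ of the vertical side, for any fixed $v_0>0$. Indeed, $|\zeta(1+x+i\tau)|/\zeta(1+x)$ is bounded there by a constant less than $1$. For small $x$ this follows from $\zeta(1+s)=1/s+O(1)$. For the other $x\le4$ it follows by compactness, since the ratio equals $1$ only at $\tau=0$.

\smallskip
\noindent\emph{Step 3: the saddle point expansion.}
With $s=\epsilon z$, the integrand of $V$ is
\[
\epsilon^{-\alpha}e^{\alpha(z-\log z+\log Z(\epsilon z))}\bigl(\log Z(\epsilon z)-\log z+\psi(\alpha)-\log\alpha\bigr).
\]
For all $\epsilon\in[0,4]$, the phase has a critical point at $z=x/\epsilon$ with positive second derivative. Let $V_0$ be the integral defined like $V$, but without the last factor. We apply the method of stationary phase with complex phase \cite[Theorem~7.7.5]{Ho} and Stirling's series for $\psi$. This gives $V_0\asymp\epsilon\alpha^{-1/2}e^{x\lambda}\zeta(1+x)^\alpha$ and
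\[
\frac V{V_0}=\sum_{j=0}^{30}\alpha^{-j}F_j(\epsilon)+O(\alpha^{-31}),
\]
where the functions $F_j$ are smooth on $[0,4]$. The errors from Step~2 are absorbed because $\epsilon\ge\alpha^{-30}$.

The numbers $F_j(0)$ are the coefficients in the expansion of
\[
\int_{\Re z=1}e^{\alpha z}z^{-\alpha}\bigl(\psi(\alpha)-\log(\alpha z)\bigr)\dd z\Big/\int_{\Re z=1}e^{\alpha z}z^{-\alpha}\dd z.
\]
This quotient is zero, as one sees by differentiating $\Gamma(\alpha)\int e^ss^{-\alpha}\dd s=2\pi i$ in $\alpha$. Hence $F_j(\epsilon)=O(\epsilon)$ for every $j$. On the other hand, Lemma~\ref{lem:Z} gives
\[
F_0(\epsilon)=\log Z(x)-\log(x/\epsilon)\ge\log(1+\gamma x)\gtrsim\epsilon.
\]
Thus $V/V_0\ge c\epsilon-O(\epsilon/\alpha)>0$.
\end{proof}

\subsection{Comparison of the quadratic forms}

\begin{proof}[Proof of part~(3) of Theorem~\ref{thm:main}]
Let $\sigma_1=30\log\alpha$. Let $\chi_-(t)$ and $\chi_+(t)$ be the integrals of $\chi(t-\sigma)$ over $\sigma<\log(\alpha/2)$ and over $\sigma>\sigma_1$, respectively.

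For $n\ge2$,
\[
\partial_\alpha\log\bigl(\Gamma(\alpha)d_\alpha(n)\bigr)\ge\psi(\alpha)+1/\alpha>\log\alpha.
\]
So $\dot\mu$ is positive on $\lambda\le\alpha$. The mass of $\chi_-\dot\mu$ at $t_2$ tends to infinity with $\alpha$, and $\chi_-(t)\le e^{-cB\lambda}$ for $\lambda>\alpha$. For large $B$, \eqref{eq:crude} and Lemma~\ref{lem:growth} give
\[
\int\chi_-|w|^2\dd\dot\mu\ge|w(t_2)|^2-e^{-\alpha}\mathcal D.
\]

For $t\le\sigma_1-1$ we have $\chi_+(t)\le e^{-cB\alpha(\sigma_1-t)}$. By \eqref{eq:crude}, this range contributes $O(e^{-\alpha}\mathcal D)$ to $\int\chi_+|w|^2\dd\dot\mu$. For $t>\sigma_1-1$, we differentiate \eqref{eq:mu} in $\alpha$ and integrate by parts. The function $\chi_+|w|^2$ and its derivative are $O(\alpha^3(1+t)\mathcal D)$, while $|\varrho|+|\partial_\alpha\varrho|\lesssim\alpha^2e^{-t/3}$ by Lemma~\ref{lem:tail}. This range therefore contributes $O(\alpha^{-4}\mathcal D)$.

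Now integrate the estimate of Lemma~\ref{lem:local} over $\sigma$ and add the three parts. By \eqref{eq:gain}, there is $A$ such that, for $\alpha\ge A$ and $E\ge1$,
\[
\partial_\alpha q_{\alpha,E}(w)\ge\alpha^{-3}D(w)+|w(t_2)|^2-O(\alpha^{-4})\mathcal D\ge\tfrac12\alpha^{-3}D(w).
\]
As $h_\alpha\le1$, integration gives, for $A\le\alpha<\beta$ and some $c(\alpha,\beta)>0$,
\[
q_{\beta,E}(w)\ge q_{\alpha,E}(w)+c(\alpha,\beta)\int_\R\frac{\xi^2|\widehat w|^2}{1+\xi^2}\dd\xi.
\]
Since $\|w\|_\beta\le\|w\|_\alpha$, this extends by density to all $w\in W_\alpha$. Take $E=E_k(\alpha)/\Lambda_\alpha$. The form $q_{\alpha,E}$ is non-negative on the span of the first $k$ eigenfunctions of $I^*I$, so $q_{\beta,E}$ is positive definite there. Hence $N(\beta)\ge k$ and $E_k(\beta)/\Lambda_\beta>E$.

To obtain the critical parameters, we note that $N$ is bounded on $(0,A]$. It vanishes on $(0,1]$. For $\alpha\in[1,A]$, choose $t_1$ large in terms of $A$ alone. By \eqref{eq:tail} and \eqref{eq:gain}, we have $q_{\alpha,1}(w)\le0$ whenever $w$ vanishes at $t_1$ and at the finitely many points $\log\log n\le t_1$.

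For large $k$, the set $\{\alpha:N(\alpha)\ge k\}$ is thus contained in $(A,\infty)$ and is upward closed. It is non-empty by part~(2). It is also open, because positivity of $q_{\alpha,1}$ can be tested on a $k$-dimensional space of functions with $\widehat w\in C_c^\infty(\R)$. Therefore it has the form $(\alpha_k,\infty)$.
\end{proof}

\section{Convexity of the norm and open problems}

\subsection{An inequality in one variable}

For $t>0$, we suppress the argument in $L(t)$ and $Z(t)$ and put
\[
u=e^{-L}=\frac tZ,\qquad v=u^\alpha,\qquad b=-tL'=1-uZ',\qquad d=L-b.
\]
We also put
\[
q=1-2b+t^2L''=1-b^2+\frac{t^2Z''}Z,\qquad X_0=\log\frac2Z-uZ'.
\]

\begin{lemma}\label{lem:poly}
Let $\alpha\ge5/4$ and $t>0$. Then
\[
\mathcal P(X):=\alpha X^2-\alpha v(X+d)^2+q-v>0,\qquad X\ge X_1:=X_0+\frac1{4\alpha}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Z}, $1-q\le b^2$. We use the values
\[
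\zeta(4/3)=3.6009\ldots,\qquad\zeta(2)=1.6449\ldots,\qquad Z'(1)=\zeta(2)+\zeta'(2)=0.7073\ldots.
\]
By convexity, the first two imply $0.6<Z'(1/3)<0.67$.

\smallskip
\noindent\emph{Case 1: $t\le1/3$.}
Here $u\le0.278$, so $q\ge\gamma u(2-\gamma u)>u>v$. Also
\[
X_1+d=\log\frac2{et}+\frac1{4\alpha}>0.
\]
It therefore suffices to prove $X_1\ge\sqrt v\,(X_1+d)$. Since $t^a\log(c/t)\le c^a/(ae)$,
\[
\sqrt v\,(X_1+d)\le\frac{(2/e)^ae^{1/8}}{aeZ^a}\le\frac{0.69}\alpha Z^{-5/8}.
\]
So it is enough that $X_0\ge\frac45(0.69Z^{-5/8}-\frac14)$. For $t\le1/4$ we have $1\le Z\le1.151$ and $u\le1/4$. The left side then exceeds $0.38$ and the right side is below $0.36$. For $1/4\le t\le1/3$ we have $1.144\le Z\le1.201$. The left side then exceeds $0.32$ and the right side is below $0.31$.

\smallskip
In the remaining cases $\mathcal P$ is positive on all of $\R$. Its minimum is $q-v-\alpha vd^2/(1-v)$, and $v/(1-v)^2\le(\alpha L)^{-2}$. Hence
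\begin{equation}\label{eq:min}
\frac{\min\mathcal P}{1-v}\ge1-\frac{1-q}{1-v}-\frac1\alpha\Bigl(1-\frac bL\Bigr)^2.
\end{equation}

\smallskip
\noindent\emph{Case 2: $t\ge1/3$ and $u\le0.7$.}
For fixed $\theta\in[0,1]$, the function $(1-\theta u)^2/(1-u^{5/4})$ is convex in $u$, and $(1-\theta u)/\log(1/u)$ is increasing in $u$. Both decrease in $\theta$. Evaluation at the endpoints gives the following bounds.
\[
\begin{array}{c|c|c|c|c}
&u&Z'&b^2/(1-v)&b/L\\\hline
1/3\le t\le1&[0.277,\,0.608]&[0.6,\,0.71]&\le0.872&[0.62,\,1.28]\\
t\ge1&[0.607,\,0.7]&[0.7,\,1]&\le0.724&[0.78,\,1.44]
\end{array}
\]
The right side of \eqref{eq:min} is at least $1-0.872-\frac45(0.38)^2>0$ in the first row, and at least $1-0.724-\frac45(0.44)^2>0$ in the second.

\smallskip
\noindent\emph{Case 3: $u\ge0.7$.}
As a Dirichlet series with non-negative coefficients, $L$ is log-convex. Thus $1-q\le2b-b^2/L$, and the right side of \eqref{eq:min} is at least
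\[
1-\frac L{1-v}+\Bigl(1-\frac bL\Bigr)^2\Bigl(\frac L{1-v}-\frac1\alpha\Bigr).
\]
This is positive because $L<1-e^{-5L/4}\le1-v\le\alpha L$. Here the first inequality holds at $L=\log(10/7)$, and hence by concavity for all smaller $L>0$.
\end{proof}

\subsection{Dilation of the first eigenfunction}

\begin{proof}[Proof of part~(4) of Theorem~\ref{thm:main}]
The function $\log(\|T_\alpha\|/\alpha)$ is convex on $(1,\infty)$ by \cite[Lemma~6.2]{MLZ}. With part~(1), this shows that $\|T_\alpha\|$ is continuous on $(0,\infty)$. It therefore suffices to find, near each $\alpha_0>0$, a $C^2$ function $H(\alpha)\le\|T_\alpha\|$ with equality at $\alpha_0$ and $H''(\alpha_0)>0$. Indeed, the norm minus an affine function can then have no local maximum. For $\alpha_0\le\alpha_*$ we take
\[
H(\alpha)=\Lambda_\alpha=\int_0^1(z(1-z))^{\alpha/2-1}\dd z.
\]

Let $\alpha_0>\alpha_*\ge5/4$, and let $f>0$ be the normalized eigenfunction of $K_{\alpha_0}$ for its norm. Let $H(\alpha)$ be the quadratic form of $K_\alpha$ at the unit vector $(\alpha_0/\alpha)^{1/2}f(\alpha_0x/\alpha)$. With $c=(x+y)/\sqrt{xy}$ and $t=\alpha(x+y)/\alpha_0$,
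\[
H(\alpha)=\iint\bigl(e^U-e^W\bigr)\frac{f(x)f(y)}{\sqrt{xy}}\dd x\dd y,\qquad U=\alpha\log\frac{Z(t)}c,\quad W=\alpha\log\frac tc.
\]
The first two $\alpha$-derivatives of $e^U-e^W$ are $O(c^{-\alpha}(1+\log c)^2)$, so we may differentiate twice under the integral. Put $X=X_0+\log(c/2)$. Then
\[
\partial_\alpha U=-X,\quad\partial_\alpha^2U=\frac q\alpha,\quad\partial_\alpha W=-X-d,\quad\partial_\alpha^2W=\frac1\alpha,\quad e^W=ve^U.
\]
Hence $\partial_\alpha^2(e^U-e^W)=\alpha^{-1}e^U\mathcal P(X)$. Set $\alpha=\alpha_0$ and $g(x)=x^{-\rho}f(x)$, and substitute $x=tz$, $y=t(1-z)$. This gives
\begin{equation}\label{eq:second}
H''(\alpha)=\frac1\alpha\int_0^\infty Z^\alpha t^{\alpha-1}\int_0^1\mathcal P(X)\,g(tz)g(t(1-z))\,(z(1-z))^{\alpha-1}\dd z\dd t.
\end{equation}

By the eigenvalue equation, $g$ is a Dirichlet series with positive coefficients, so it is log-convex. Thus $g(tz)g(t(1-z))$ is a non-decreasing function of $|z-1/2|$. So is $\log c=-\frac12\log(z(1-z))$. By Chebyshev's integral inequality, the mean of $\log c$ with respect to the weight in the inner integral is at least its mean with respect to $(z(1-z))^{\alpha-1}$. The latter equals
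\[
\psi(2\alpha)-\psi(\alpha)=\log2+\tfrac12\bigl(\psi(\alpha+\tfrac12)-\psi(\alpha)\bigr)\ge\log2+\frac1{4\alpha},
\]
by the concavity of $\psi$. The mean of $X$ is therefore at least $X_1$. Since $\mathcal P$ is convex, Jensen's inequality and Lemma~\ref{lem:poly} show that the inner integral in \eqref{eq:second} is positive for every $t$. Hence $H''(\alpha_0)>0$.
\end{proof}

\subsection{Open problems}

By Theorem~A, the first normalized eigenvalue increases on the whole interval where it exists. Our proof for the other eigenvalues uses a saddle point expansion and requires $\alpha$ to be large.

\smallskip
\noindent\textbf{Question 1.}
Does part~(3) of Theorem~\ref{thm:main} hold with $A=\alpha_*$ and for every $k\ge1$?

\smallskip
\noindent\textbf{Question 2.}
Can the remainder in part~(2) be replaced by an explicit term with an error $o(\alpha)$?

\begin{thebibliography}{9}

\bibitem{BPP}
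O.~F. Brevig, K.-M. Perfekt, and A.~Pushnitski, \emph{The spectrum of some Hardy kernel matrices}, arXiv:2003.11346.

\bibitem{BPSSV}
O.~F. Brevig, K.-M. Perfekt, K.~Seip, A.~G. Siskakis, and D.~Vukoti\'c, \emph{The multiplicative Hilbert matrix}, Adv. Math. \textbf{302} (2016), 410--432.

\bibitem{FP}
E.~Fedele and A.~Pushnitski, \emph{Weighted integral Hankel operators with continuous spectrum}, Concr. Oper. \textbf{4} (2017), 121--129.

\bibitem{Ho}
L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{MLZ}
T.~Ma, Y.~Lu, and C.~Zu, \emph{On the spectra of multiplicative Hilbert operator on Bergman spaces of Dirichlet series}, arXiv:2608.22882.

\bibitem{PP}
K.-M. Perfekt and A.~Pushnitski, \emph{On the spectrum of the multiplicative Hilbert matrix}, Ark. Mat. \textbf{56} (2018), 163--183.

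\bibitem{Ro}
M.~Rosenblum, \emph{On the Hilbert matrix. II}, Proc. Amer. Math. Soc. \textbf{9} (1958), 581--585.

\bibitem{Wi}
H.~Widom, \emph{Rational approximation and $n$-dimensional diameter}, J. Approx. Theory \textbf{5} (1972), 343--361.

\end{thebibliography}

\end{document}
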